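\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Fractional radar arrays and the asymptotic size of optimal radar arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ and $M$ be positive integers. An $N\times M$ radar array is a $(0,1)$-matrix with exactly one $1$ in each column in which no distance between two $1$s of a common row occurs twice. Radar arrays were introduced by Golomb and Taylor in 1982, and the basic problem is to find the largest number $G_R(N)$ of columns for a given number $N$ of rows. Hamkins and Zeger showed in 1997 that $2.732<\limsup G_R(N)/N<2.807$. In this paper, we prove that $\gamma N-O(N^{1-\epsilon})\leq G_R(N)\leq\gamma N$, where $\epsilon>0$ and $\gamma$ is a constant that can be computed to any accuracy by linear programming. We also prove that $2.7350<\gamma<2.7434$. This improves both earlier bounds and gives $\gamma=2.74$ to two decimal places.

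The main tool is a weighted object that we call a fractional radar array. Both numerical bounds come from certificates that can be checked by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

For integers $a\leq b$, we write $[a,b]:=\{a,a+1,\ldots,b\}$. For a real number $z$, we write $z_+:=\max\{z,0\}$. A \emph{block} is a nonempty finite multiset $B=\{b_1,\ldots,b_k\}$ of integers, and its \emph{size} is $|B|=k$. Its \emph{differences} are the $k(k-1)$ integers $b_j-b_i$ with $i\neq j$, counted with multiplicity.

\begin{Definition}\label{def:radar}
An $N\times M$ \emph{radar array} is an $N\times M$ $(0,1)$-matrix with exactly one $1$ in each column such that, for each $d\geq1$, at most one pair of $1$s lies in a common row at distance $d$. The largest $M$ for which an $N\times M$ radar array exists is denoted by $G_R(N)$.
\end{Definition}

We identify a row with the set of positions of its $1$s. A radar array is then a partition of $[1,M]$ into at most $N$ blocks whose differences, taken together, are all distinct. For example, $\{1,2,6\}$, $\{3,5\}$ and $\{4,7\}$ form a $3\times7$ radar array. A row of size $k$ uses $\binom k2\geq 2k-3$ of the $M-1$ available positive differences, and hence $G_R(N)<3N$.

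\subsection{The size of optimal radar arrays}

Golomb and Taylor \cite{gt} introduced radar arrays as frequency hopping patterns for measuring the range of a target whose Doppler shift is negligible. The rows are frequencies and the columns are time slots. The defining condition says that the signal agrees with each nonzero time shift of itself in at most one slot.

The growth of $G_R(N)$ was studied by Robinson \cite{robinson}, by Blokhuis and Tiersma \cite{bt}, and by Zhang and Tu \cite{zt}. Their work placed $\limsup G_R(N)/N$ between $306/113$ and $(9+\sqrt5)/4$. Hamkins and Zeger improved both ends.

\begin{Theorem}\label{thm:HZ}{\rm\cite{hz}}
$$2.7326\ldots=\frac{276}{101}\leq\limsup_{N\to\infty}\frac{G_R(N)}{N}\leq\frac{20+\sqrt6}{8}=2.8061\ldots.$$
\end{Theorem}

Ge, Ling and Miao \cite{glm} later gave a systematic construction of radar arrays from difference matrices, and the problem of finding $G_R(N)$ is recorded in the survey \cite[Section 8.1]{drakakis}. To our knowledge, Theorem \ref{thm:HZ} has not been improved, and it has not been known whether $G_R(N)/N$ converges.

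In Section \ref{sec:frac} we define fractional radar arrays, and we denote by $\nu(m)$ the infimum of the weights of those of order $m$. Our first result shows that this relaxation determines $G_R(N)$ asymptotically.

\begin{Theorem}\label{thm:main}
There exist constants $\gamma>0$ and $\epsilon>0$ such that
$$\gamma N-O(N^{1-\epsilon})\leq G_R(N)\leq\gamma N$$
for all $N\geq1$. For every $m\geq1$,
\begin{equation}\label{eq:sandwich}
\frac{m}{\nu(m)}\leq\gamma\leq\frac{m+1}{\nu(m)}.
\end{equation}
For $m\geq44$, $\nu(m)$ is the optimum of an explicit finite linear program with integer coefficients. In particular, $\gamma$ can be computed to any prescribed accuracy.
\end{Theorem}

We do not obtain a closed form for $\gamma$. Our second result confines it to an interval less than one eighth as long as that of Theorem \ref{thm:HZ}.

\begin{Theorem}\label{thm:value}
The constant $\gamma=\lim_{N\to\infty}G_R(N)/N$ satisfies
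$$2.73504\ldots=\frac{320}{117}\leq\gamma\leq\frac{246285}{89774}=2.74338\ldots.$$
\end{Theorem}

\subsection{Organization of this paper}

Section \ref{sec:direct} gives an algebraic construction that attains the ratio $320/117$. Section \ref{sec:frac} isolates the finite object behind this construction and uses it to define $\gamma$. The upper bound on $\gamma$ is proved in Section \ref{sec:upper}. In Section \ref{sec:existence} we convert optimal fractional radar arrays into radar arrays and complete the proofs of Theorems \ref{thm:main} and \ref{thm:value}. Section \ref{sec:conclusion} lists some open questions.

\section{A direct construction for radar arrays}\label{sec:direct}

We start from a list of blocks in $[1,16]$ that covers every point $40$ times and every difference at most $40$ times.

\begin{Lemma}\label{lem:list}
There is a list $\B$ of $234$ blocks of size $2$ or $3$, with entries in $[1,16]$, in which every $x\in[1,16]$ occurs exactly $40$ times as an entry and every $d\in\Z$ occurs at most $40$ times as a difference.
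\end{Lemma}

\begin{proof}
Take each block $B$ of Table \ref{tab:blocks} with the multiplicity $n_B$ shown. This gives $117$ blocks. For each $x\in[1,8]$, the points $x$ and $17-x$ together occur $40$ times in them. Among the numbers $|b_j-b_i|$ with $i<j$, the value $0$ occurs $10$ times, each of $1,\ldots,13$ occurs $20$ times, and $14$ occurs $19$ times. These counts are written out in Appendix \ref{app:check}. A pair of equal entries produces the difference $0$ twice, so every integer occurs at most $20$ times as a difference. Adding the reflection $\{17-b:b\in B\}$ of each of the $117$ blocks gives $\B$.
\end{proof}

\begin{table}[htb]\centering
\begin{tabular}{|l|r|l||l|r|l|}\hline
$B$ & $n_B$ & $|b_j-b_i|$ & $B$ & $n_B$ & $|b_j-b_i|$\\\hline
$\{1,13,13\}$ & $7$ & $0,12,12$ & $\{3,10,13\}$ & $4$ & $3,7,10$\\
$\{1,12,13\}$ & $1$ & $1,11,12$ & $\{3,10,12\}$ & $2$ & $2,7,9$\\
$\{1,12,14\}$ & $13$ & $2,11,13$ & $\{3,11,12\}$ & $7$ & $1,8,9$\\
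$\{1,12,15\}$ & $2$ & $3,11,14$ & $\{3,12,12\}$ & $3$ & $0,9,9$\\
$\{1,11,15\}$ & $12$ & $4,10,14$ & $\{4,9,13\}$ & $5$ & $4,5,9$\\
$\{1,9,15\}$ & $5$ & $6,8,14$ & $\{4,10,12\}$ & $4$ & $2,6,8$\\
$\{2,9,15\}$ & $7$ & $6,7,13$ & $\{4,11,12\}$ & $3$ & $1,7,8$\\
$\{2,9,14\}$ & $4$ & $5,7,12$ & $\{8,9\}$ & $7$ & $1$\\
$\{2,10,14\}$ & $1$ & $4,8,12$ & $\{8,10\}$ & $1$ & $2$\\
$\{2,12,13\}$ & $2$ & $1,10,11$ & $\{7,10\}$ & $14$ & $3$\\
$\{3,9,14\}$ & $2$ & $5,6,11$ & $\{6,11\}$ & $9$ & $5$\\
$\{3,9,13\}$ & $2$ & $4,6,10$ & & &\\\hline
\end{tabular}
\caption{The blocks in Lemma \ref{lem:list}}\label{tab:blocks}
\end{table}

We expand $\B$ by combining two known techniques. The first separates repeated differences by cyclotomic classes, as in the theory of strong difference families \cite{buratti}. It rests on a theorem of Wilson.

\begin{Lemma}\label{lem:wilson}{\rm\cite{wilson}}
Let $e$ and $k$ be positive integers, and let $q\equiv1\pmod e$ be a sufficiently large prime. For $0\leq i<j\leq k$, let $C(i,j)$ be any coset of the subgroup of index $e$ in $\mathbb F_q^*$. Then there exist $a_0,\ldots,a_k\in\mathbb F_q$ such that $a_j-a_i\in C(i,j)$ for all $i<j$.
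\end{Lemma}

The second replaces each point by an interval with the help of a homogeneous perfect difference matrix. Such matrices were applied to radar arrays in \cite{zt,glm}. We use an existence result of Liu, Feng, Wang and Zhang.

\begin{Lemma}\label{lem:pdm}{\rm\cite[Theorem 6.3]{lfwz}}
For every positive integer $n\equiv1\pmod{12}$, there exist bijections $\pi_1,\pi_2,\pi_3:[1,n]\to[0,n-1]$ such that $\pi_j-\pi_i$ is a bijection from $[1,n]$ onto $[-(n-1)/2,(n-1)/2]$ whenever $i\neq j$.
\end{Lemma}

\begin{Proposition}\label{prop:direct}
$G_R(N)\geq\frac{320}{117}N-O(\sqrt N)$.
\end{Proposition}

\begin{proof}
Let $q\equiv41\pmod{80}$ be a large prime and let $n\equiv1\pmod{12}$. Fix a primitive root $\omega$ modulo $q$, and put $C_\ell=\omega^\ell\langle\omega^{40}\rangle$ for $\ell\in\Z_{40}$. Since $(q-1)/2\equiv20\pmod{40}$, we have $-1\in C_{20}$.

For each $x\in[1,16]$, give the occurrences of $x$ as an entry of $\B$ distinct labels from $\Z_{40}$. For each $d>0$, do the same with the occurrences of $d$ as a difference. For each of the at most $20$ pairs of equal entries, choose one of its two orders, and give these ordered pairs distinct labels from $\{0,\ldots,19\}$. Whenever an ordered pair of entries has label $\ell$, give its reverse the label $\ell+20$. Now, for every $d\in\Z$, the occurrences of the difference $d$ have distinct labels.

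For each member $B=\{b_1,\ldots,b_k\}$ of $\B$, apply Lemma \ref{lem:wilson} and translate so that $a_0=0$. We obtain $a_1,\ldots,a_k$ such that each $a_i$ lies in the class given by the label of the entry $b_i$, and each $a_j-a_i$ lies in the class given by the label of the difference $b_j-b_i$. For $c\in C_0$ and $t\in[1,n]$, define the row
$$R(B,c,t):=\Big\{q\big((n+1)(b_i-1)+\pi_i(t)\big)+\overline{ca_i}\ :\ 1\leq i\leq k\Big\},$$
where the bar denotes the representative in $[1,q-1]$.

The $i$-th entry of $R(B,c,t)$ determines $b_i$, $\pi_i(t)$ and $ca_i$. The value $b_i$ and the class of $ca_i$ determine $B$ and $i$, and then $c$ and $t$ are determined. Hence the entries of all the rows are $16(q-1)n$ distinct elements of $[1,16q(n+1)]$.

Next consider the difference of the $j$-th and $i$-th entries. Its distance from $q(n+1)(b_j-b_i)$ is at most $q(n-1)/2+q-2<q(n+1)/2$, so it determines $b_j-b_i$. Its residue modulo $q$ is $c(a_j-a_i)$. The class of this residue determines $B$, $i$ and $j$, and the residue itself then determines $c$. Finally we recover $\pi_j(t)-\pi_i(t)$, and hence $t$. So all differences are distinct.

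Put each of the $16(q+n)$ unused points in a row of its own. The result is a radar array with $16q(n+1)$ columns and $\frac{117}{20}(q-1)n+16(q+n)$ rows. For large $N$, the prime number theorem for arithmetic progressions allows us to take $\sqrt N\leq q\leq2\sqrt N$. Take the largest $n\equiv1\pmod{12}$ for which there are at most $N$ rows. Then $n=O(\sqrt N)$ and $\frac{117}{20}qn\geq N-O(\sqrt N)$, which gives the assertion.
\end{proof}

\section{Fractional radar arrays}\label{sec:frac}

If each member of $\B$ receives the weight $1/40$, then every point is covered once and every difference at most once. We now allow arbitrary weights and block sizes. Differences are also counted with rational coefficients in the layered difference families of \cite{lfwz}. There the coefficients are prescribed, whereas here they are variables.

Let $w$ be a nonnegative function on blocks with finite support. For $x,d\in\Z$, put
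$$\mu_w(x):=\sum_Bw(B)\,|\{i:b_i=x\}|,\qquad \delta_w(d):=\sum_Bw(B)\,|\{(i,j):i\neq j,\ b_j-b_i=d\}|.$$

\begin{Definition}\label{def:frac}
A \emph{fractional radar array of order $m$} is a nonnegative function $w$, supported on finitely many blocks with entries in $[1,m]$, such that
$$\mu_w(x)=1\ \text{ for all }x\in[1,m],\qquad \delta_w(d)\leq1\ \text{ for all }d\in\Z.$$
Its \emph{weight} is $|w|:=\sum_Bw(B)$. The infimum of the weights of all fractional radar arrays of order $m$ is denoted by $\nu(m)$.
\end{Definition}

Giving weight $1$ to each nonempty row of an $N\times M$ radar array shows that
\begin{equation}\label{eq:relax}
\nu(M)\leq N.
\end{equation}
We also have $\nu(m)\geq1/2$. Indeed, if $c$ is the multiplicity of the entry $1$ in a block, then $c\leq1+c(c-1)/2$. Summing with weights gives $1=\mu_w(1)\leq|w|+\delta_w(0)/2$.

The next two lemmas change the order of a fractional radar array. Fix a positive integer $h$, and let $\Lambda(z):=(h-|z|)_+/h$. If $U$ and $U'$ are independent and uniform on $[0,h-1]$, then for all $z,j\in\Z$,
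\begin{equation}\label{eq:tent}
\Pr(U-U'=z)=\frac{\Lambda(z)}h,\qquad \Pr\Big(\Big\lfloor\frac{z+U}h\Big\rfloor=j\Big)=\Lambda(z-jh).
\end{equation}
Moreover, $\sum_{z\in\Z}\Lambda(z)=h$, and $\sum_{j\in\Z}\Lambda(z-jh)=1$ for every $z$.

\begin{Lemma}\label{lem:refine}
$\nu(mh)\leq h\,\nu(m)$ for all positive integers $m$ and $h$.
\end{Lemma}

\begin{proof}
Let $w$ have order $m$. For a block $B=\{b_1,\ldots,b_k\}$, let $U_1,\ldots,U_k$ be independent and uniform on $[0,h-1]$. Define
\begin{equation}\label{eq:refine}
B':=\{hb_1-U_1,\ldots,hb_k-U_k\},\qquad w'(A):=h\sum_Bw(B)\Pr(B'=A).
\end{equation}
The entries of $B'$ lie in $[1,mh]$, and $\mu_{w'}(x)=\mu_w(\lceil x/h\rceil)=1$ for $x\in[1,mh]$. By \eqref{eq:tent},
$$\delta_{w'}(d)=\sum_{j\in\Z}\delta_w(j)\Lambda(d-jh)\leq1.$$
Thus $w'$ is a fractional radar array of order $mh$ and weight $h|w|$.
\end{proof}

\begin{Lemma}\label{lem:coarsen}
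$h\,\nu(m)\leq\nu((m+1)h)$ for all positive integers $m$ and $h$.
\end{Lemma}

\begin{proof}
Let $w$ have order $(m+1)h$. This time we use a single variable $U$, uniform on $[0,h-1]$, for all entries of a block. Define
$$B'':=\{\lfloor(b+U)/h\rfloor:b\in B\},\qquad w''(A):=\frac1h\sum_Bw(B)\Pr(B''=A).$$
For integers $b$ and $b'$, we have
$$\lfloor(b'+U)/h\rfloor-\lfloor(b+U)/h\rfloor=\lfloor(b'-b+\widetilde U)/h\rfloor,$$
where the remainder $\widetilde U$ of $b+U$ modulo $h$ is again uniform on $[0,h-1]$. Hence \eqref{eq:tent} gives
$$\mu_{w''}(j)=\frac1h\sum_{x\in\Z}\mu_w(x)\Lambda(x-jh),\qquad \delta_{w''}(j)=\frac1h\sum_{d\in\Z}\delta_w(d)\Lambda(d-jh)\leq1.$$
If $j\in[1,m]$, then every $x$ with $\Lambda(x-jh)>0$ lies in $[1,(m+1)h]$, so $\mu_{w''}(j)=1$. Delete all entries outside $[1,m]$ and discard the blocks that become empty. What remains is a fractional radar array of order $m$ and weight at most $|w|/h$.
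\end{proof}

We can now define the constant in Theorem \ref{thm:main}:
$$\gamma:=\sup_{n\geq1}\frac n{\nu(n)}.$$

\begin{Proposition}\label{prop:gamma}
The constant $\gamma$ is finite and satisfies \eqref{eq:sandwich}. Equivalently, $m/\gamma\leq\nu(m)\leq(m+1)/\gamma$ for every $m\geq1$.
\end{Proposition}

\begin{proof}
By Lemmas \ref{lem:coarsen} and \ref{lem:refine}, $n\,\nu(m)\leq\nu((m+1)n)\leq(m+1)\,\nu(n)$. So $n/\nu(n)\leq(m+1)/\nu(m)$ for all $m$ and $n$. Take the supremum over $n$.
\end{proof}

Lower bounds on $\nu(m)$ come from weak duality.

\begin{Lemma}\label{lem:dual}
Let $f:[1,m]\to\R$ and $g:[0,m-1]\to\R_{\geq0}$. Suppose that
\begin{equation}\label{eq:dual}
\sum_if(b_i)-\sum_{i<j}g(|b_j-b_i|)\leq1
\end{equation}
for every block with entries in $[1,m]$. Then
\begin{equation}\label{eq:dualvalue}
\nu(m)\geq\sum_{x=1}^mf(x)-\frac12\sum_{|d|<m}g(|d|).
\end{equation}
\end{Lemma}

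\begin{proof}
Let $w$ have order $m$. Multiplying \eqref{eq:dual} by $w(B)$ and summing over $B$ gives
$$|w|\geq\sum_xf(x)\mu_w(x)-\frac12\sum_{|d|<m}g(|d|)\delta_w(d).$$
Now use $\mu_w(x)=1$ and $\delta_w(d)\leq1$.
\end{proof}

\section{An upper bound on $\gamma$}\label{sec:upper}

We apply Lemma \ref{lem:dual} after rescaling the columns to lie between $-26$ and $26$. This scale makes all the constants below integers. For real $u$ and real $d\geq0$, define
\begin{align*}
p(u)&:=\max\{36-3|u|,\ |u|-12\},\\
\varphi(u)&:=4347-3u^2-2p(u),\\
\psi(d)&:=(47^2-d^2)_++4(19-d)_+.
\end{align*}
The quadratic terms compare the second moment of the differences with that of the columns. The piecewise linear terms reflect the fact that the differences of the rows of size $2$ and the shortest differences of the rows of size $3$ compete for the same small values.

\begin{Lemma}\label{lem:ineq}
Let $k\geq1$, and let $u_1\leq\cdots\leq u_k$ be real numbers of absolute value at most $26$. Then
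$$V:=\sum_i\varphi(u_i)-\sum_{i<j}\psi(u_j-u_i)\leq6315.$$
\end{Lemma}

\begin{proof}
Put $s=\sum_iu_i$, $T=\sum_iu_i^2$ and $d_{ij}=u_j-u_i$. Then $\sum_{i<j}d_{ij}^2=kT-s^2$. Write $V=4347k-Q-2P$, where
$$Q:=3T+\sum_{i<j}(2209-d_{ij}^2)_+,\qquad P:=\sum_ip(u_i)+2\sum_{i<j}(19-d_{ij})_+.$$
Since $p(u)\geq\big||u|-12\big|$, all terms of $Q$ and $P$ are nonnegative. In particular, $V\leq4347$ when $k=1$.

When $k=2$, let $z=|u_1|+|u_2|$. Then $d_{12}\leq z$ and $T\geq z^2/2$. So $Q\geq2209+z^2/2$ and $P\geq(72-3z)+2(19-z)=110-5z$. Therefore
$$V\leq6265+10z-z^2/2=6315-(z-10)^2/2.$$

When $k=3$, we may assume by reflection that $u_2\geq0$. We have $Q\geq3T+6627-(3T-s^2)=6627+s^2$ and
$$P\geq(-u_1-12)+(36-3u_2)+(u_3-12)+2(19-u_3+u_2)=50-s.$$
Therefore
$$V\leq6314+2s-s^2=6315-(s-1)^2.$$

When $k=4$, comparing the mean with the midpoint of $u_1$ and $u_4$ gives
$$T-\frac{s^2}4=\sum_i\Big(u_i-\frac s4\Big)^2\leq\sum_i\Big(u_i-\frac{u_1+u_4}2\Big)^2\leq d_{14}^2.$$
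Omitting the term of the pair $(1,4)$ from $Q$, we obtain
$$Q\geq3T+5\cdot2209-(4T-s^2-d_{14}^2)\geq11045.$$
Some two entries $u_i$ and $u_j$ with $i<j$ are both nonnegative or both nonpositive. They satisfy $p(u_i)+p(u_j)\geq d_{ij}$, so $P\geq d_{ij}+2(19-d_{ij})_+\geq19$. Therefore $V\leq17388-11045-38=6305$.

When $k\geq5$, we use
$$V\leq4347k-2209\binom k2+(k-3)T-s^2.$$
For $k=5$, the function $2T-s^2$ is convex in each $u_i$ separately, so its maximum over the cube $|u_i|\leq26$ is attained at a vertex. There $T=5\cdot26^2$ and $|s|\geq26$. Hence $V\leq-355+9\cdot26^2=5729$. For $k\geq6$, the estimate $T\leq26^2k$ gives $V\leq k(6847-857k)/2\leq5115$.
\end{proof}

\begin{Proposition}\label{prop:upper}
$\gamma\leq246285/89774$. In particular, $\gamma<11/4$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:ineq}, the functions
$$f(x)=\frac1{6315}\,\varphi\Big(\frac{26(2x-m-1)}m\Big),\qquad g(d)=\frac1{6315}\,\psi\Big(\frac{52d}m\Big)$$
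satisfy \eqref{eq:dual}. Multiply \eqref{eq:dualvalue} by $6315\cdot52/m$ and let $m\to\infty$. The right side consists of Riemann sums, and $\nu(m)/m\to1/\gamma$ by Proposition \ref{prop:gamma}. Thus
$$\frac{6315\cdot52}\gamma\geq\int_{-26}^{26}\varphi(u)\,du-\int_0^{52}\psi(z)\,dz.$$
The first integral is $4347\cdot52-2\cdot26^3-2(3\cdot12^2+14^2)=189636$. The second is $\frac23\cdot47^3+2\cdot19^2=209812/3$. Their difference is $359096/3$, and so $\gamma\leq985140/359096=246285/89774$.
\end{proof}

\section{Existence of asymptotically optimal radar arrays}\label{sec:existence}

In this section $K:=2000$. We make no attempt to minimize this constant.

\subsection{Bounding the block size}

Let $\nu_K(m)$ be the least weight of a fractional radar array of order $m$ whose blocks all have size at most $K$. By Definition \ref{def:frac}, it is the optimum of a feasible finite linear program with integer coefficients.

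\begin{Lemma}\label{lem:bounded}
$\nu(m)=\nu_K(m)$ for every $m\geq44$.
\end{Lemma}

\begin{proof}
Clearly $\nu(m)\leq\nu_K(m)$. By linear programming duality, there exist $f:[1,m]\to\R$ and $g:[0,m-1]\to\R_{\geq0}$ that satisfy \eqref{eq:dual} for all blocks of size at most $K$, and for which $\nu_K(m)=F-G$, where
$$F:=\sum_{x=1}^mf(x),\qquad G:=\frac12\sum_{|d|<m}g(|d|).$$
By Lemma \ref{lem:dual}, it suffices to show that \eqref{eq:dual} holds for blocks of every size. Blocks of size $1$ give $f\leq1$. Propositions \ref{prop:gamma} and \ref{prop:upper} give $F-G\geq m/\gamma>4m/11$.

Let $\ell=\lfloor m/44\rfloor$. We claim that $g(d)\geq1/22$ for every $d\in[0,\ell-1]$. Put $n=m-d-1$, and sum \eqref{eq:dual} over the $2n$ blocks
$$\{x,\ x+d,\ y\},\qquad x\in[1,n],\quad y\in\{m-x,\ m+1-x\}.$$
For each of the two choices of $y$, each of the three entries runs through all but $d+1$ points of $[1,m]$. So the values of $f$ add up to at least $6(F-d-1)$. The $2n$ integers $y-x$ are distinct, and so are the $2n$ integers $y-x-d$. So the values of $g$ add up to at most $2n\,g(d)+4G$. It follows that $6(F-d-1)-2n\,g(d)-4G\leq2n$, that is,
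$$n\,g(d)\geq3(F-G)+G-m-2(d+1)\geq\frac{12m}{11}-m-\frac m{22}=\frac m{22}.$$
This proves the claim.

Since $\ell\geq m/88$, we can split $[1,m]$ into at most $88$ intervals with at most $\ell$ points each. A block of size greater than $K>88\cdot22$ has at least $23$ entries in one of these intervals. Delete one of those entries. This removes from the left side of \eqref{eq:dual} a value of $f$ that is at most $1$, and values of $g$ whose sum is at least $22\cdot\frac1{22}=1$. So the left side does not decrease, and \eqref{eq:dual} follows by induction on the size of the block.
\end{proof}

\subsection{Rounding a fractional radar array}

We use the principle that a fractional matching of a hypergraph can be rounded with little loss when no two vertices share much weight (cf.\ Kahn \cite{kahn}). The quantitative form that we need comes from a theorem of Molloy and Reed.

\begin{Theorem}\label{thm:MR}{\rm(\cite[Theorem 2]{mr}; see also \cite[Section 2]{egj})}
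Let $r\geq2$ be an integer and let $0<\theta<1$. There exists $\eta>0$ such that the following holds for all sufficiently large $D$. If every vertex of an $r$-uniform hypergraph lies in at most $D$ edges, and every two distinct vertices lie together in at most $D^\theta$ edges, then the edge set can be partitioned into at most $D+D^{1-\eta}$ matchings.
\end{Theorem}

\begin{Lemma}\label{lem:round}
There exist constants $C>0$ and $0<\epsilon\leq1/2$ such that, for every sufficiently large square $M$, there is a radar array with $M$ columns and at most $M/\gamma+CM^{1-\epsilon}$ rows.
\end{Lemma}

\begin{proof}
Let $M=m^2$. By Lemma \ref{lem:bounded}, there is a fractional radar array $w$ of order $m$ and weight $\nu(m)$ whose blocks have size at most $K$. Let $w'$ be given by \eqref{eq:refine} with $h=m$. It has order $M$, and $|w'|=m\,\nu(m)\leq(M+m)/\gamma$.

Call a block a \emph{ruler} if its differences are distinct. The entries of a ruler are then distinct as well. Let $\mathcal R$ be the set of rulers in $[1,M]$ of size at most $K$, so that $|\mathcal R|\leq M^K$. For $R\in\mathcal R$, put
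$$e(R):=\{(0,x):x\in R\}\cup\{(1,d):d\text{ is a positive difference of }R\}.$$
We refer to the elements of $\{0,1\}\times[1,M]$ as vertices. We first establish three estimates:
\begin{align}
\sum_{R\in\mathcal R}w'(R)(|R|-1)&\geq M-M/\gamma-O(m),\label{eq:total}\\
\sum_{R\in\mathcal R:\ v\in e(R)}w'(R)&\leq1\quad\text{for every vertex }v,\label{eq:deg}\\
\sum_{R\in\mathcal R:\ v,v'\in e(R)}w'(R)&\leq2K^2/m\quad\text{for all vertices }v\neq v'.\label{eq:codeg}
\end{align}

The sum of $w'(A)(|A|-1)$ over all blocks $A$ equals $M-|w'|$. The random block $B'$ in \eqref{eq:refine} has the same size as $B$. It fails to be a ruler only if the variables $U_i$ satisfy one of at most $K^4$ nontrivial linear equations, and this has probability at most $K^4/m$. So the left side of \eqref{eq:total} is at least $(1-K^4/m)(M-|w'|)$, which proves \eqref{eq:total}. Inequality \eqref{eq:deg} holds because $w'$ is a fractional radar array.

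To prove \eqref{eq:codeg}, call each index $i$ of a block $B$, and each ordered pair $(i,j)$ of distinct indices, a \emph{slot} of $B$. A block has at most $K^2$ slots. In $B'$, these slots take the values
$$mb_i-U_i\qquad\text{and}\qquad m(b_j-b_i)+U_i-U_j,$$
respectively. The slot $i$ can produce the vertex $(0,x)$ only if $b_i=\lceil x/m\rceil$. The slot $(i,j)$ can produce the vertex $(1,d)$ only if $|d-m(b_j-b_i)|<m$, which leaves at most two values for $b_j-b_i$. By Definition \ref{def:frac}, the pairs $(B,\sigma)$ in which the slot $\sigma$ can produce a given vertex $v$ therefore have total $w$-weight at most $2$.

Suppose that the slots $\sigma$ and $\sigma'$ of $B$ produce $v$ and $v'$. Then $\sigma\neq\sigma'$. Also $\sigma'$ is not the reverse of $\sigma$, since both slots take positive values. Hence the corresponding two linear forms in the variables $U_i$ are linearly independent, and they take two prescribed values with probability at most $m^{-2}$. Including the factor $h=m$ in \eqref{eq:refine}, we find that the left side of \eqref{eq:codeg} is at most $m\cdot2\cdot K^2\cdot m^{-2}$, as claimed.

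Now let $D=M^K$ and $r=K^2$. For each $R\in\mathcal R$, take $\lfloor Dw'(R)\rfloor$ copies of $e(R)$. Since $|e(R)|\leq\binom{K+1}2<r$, we can enlarge each copy to size $r$ by adding new vertices that are used nowhere else. This gives an $r$-uniform hypergraph $H$ without repeated edges. By \eqref{eq:deg}, every vertex of $H$ lies in at most $D$ edges. By \eqref{eq:codeg}, every two vertices lie together in at most $2K^2D/m\leq D^{1-1/(4K)}$ edges when $m$ is large. So Theorem \ref{thm:MR} partitions $H$ into at most $D(1+M^{-K\eta})$ matchings, where $\eta>0$ is an absolute constant. Put $\epsilon=\min\{1/2,K\eta\}$.

Give an edge that comes from $R$ the value $|R|-1$. Taking integer parts loses at most $K|\mathcal R|\leq KD$ of the total value, so by \eqref{eq:total} the total value of $H$ is at least $D(M-M/\gamma-O(m))$. Hence one of the matchings has value
$$S\geq M-M/\gamma-O(M^{1-\epsilon}).$$
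The rulers in this matching are pairwise disjoint and have no difference in common. Take them as rows, and put each remaining point of $[1,M]$ in a row of its own. This is a radar array with $M$ columns and exactly $M-S$ rows.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
If an $N\times M$ radar array exists, then $M\leq\gamma\,\nu(M)\leq\gamma N$ by \eqref{eq:relax} and the definition of $\gamma$. Thus $G_R(N)\leq\gamma N$.

For large $N$, let $m$ be the largest integer with $m^2/\gamma+Cm^{2-2\epsilon}\leq N$. Lemma \ref{lem:round} gives $G_R(N)\geq m^2$. Since $m=O(\sqrt N)$ and $\epsilon\leq1/2$, the maximality of $m$ gives $m^2\geq\gamma N-O(N^{1-\epsilon})$.

Inequality \eqref{eq:sandwich} is Proposition \ref{prop:gamma}, and the linear program is provided by Lemma \ref{lem:bounded}. The two sides of \eqref{eq:sandwich} differ by $1/\nu(m)\leq\gamma/m<3/m$, so solving this program determines $\gamma$ to within $3/m$.
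\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:value}]
Lemma \ref{lem:list} gives $\nu(16)\leq234/40$, and hence $\gamma\geq16/\nu(16)\geq320/117$. This bound also follows from Proposition \ref{prop:direct}. The upper bound is Proposition \ref{prop:upper}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that $G_R(N)$ is asymptotic to $\gamma N$, where $\gamma$ is the supremum of the ratios $m/\nu(m)$. Any fractional radar array gives a lower bound on $\gamma$, and any inequality of the kind in Lemma \ref{lem:ineq} gives an upper bound. Further digits of $\gamma$ are therefore a matter of computation. Whether $\gamma$ has a closed form, and in particular whether it is algebraic, remains open.

The construction in Section \ref{sec:direct} uses only rows of size at most $3$, and equality in Lemma \ref{lem:ineq} can hold only for $k=2$ and $k=3$. It is natural to ask whether Lemma \ref{lem:bounded} holds with $K=3$. This would reduce the linear program for $\nu(m)$ to $O(m^3)$ variables.

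Finally, the exponent $\epsilon$ supplied by our proof is very small. We do not know whether $\gamma N-G_R(N)$ is bounded.

\appendix

\section{The counts in Lemma \ref{lem:list}}\label{app:check}

In each sum, the terms follow the order of the blocks in Table \ref{tab:blocks}, with the left half read first. Every sum in the first table below equals $40$.

\begin{center}
\begin{tabular}{|c|l|}\hline
Points & Number of occurrences\\\hline
$1,16$ & $7+1+13+2+12+5$\\
$2,15$ & $2+12+5+2\cdot7+4+1+2$\\
$3,14$ & $13+4+1+2\cdot2+2+4+2+7+3$\\
$4,13$ & $2\cdot7+1+2+2+4+2\cdot5+4+3$\\
$5,12$ & $1+13+2+2+2+7+2\cdot3+4+3$\\
$6,11$ & $12+7+3+2\cdot9$\\
$7,10$ & $1+4+2+4+1+2\cdot14$\\
$8,9$ & $5+7+4+2+2+5+2\cdot7+1$\\\hline
\end{tabular}
\end{center}

\begin{center}
\begin{tabular}{|c|l||c|l|}\hline
$d$ & Pairs with $|b_j-b_i|=d$ & $d$ & Pairs with $|b_j-b_i|=d$\\\hline
$0$ & $7+3=10$ & $8$ & $5+1+7+4+3=20$\\
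$1$ & $1+2+7+3+7=20$ & $9$ & $2+7+2\cdot3+5=20$\\
$2$ & $13+2+4+1=20$ & $10$ & $12+2+2+4=20$\\
$3$ & $2+4+14=20$ & $11$ & $1+13+2+2+2=20$\\
$4$ & $12+1+2+5=20$ & $12$ & $2\cdot7+1+4+1=20$\\
$5$ & $4+2+5+9=20$ & $13$ & $13+7=20$\\
$6$ & $5+7+2+2+4=20$ & $14$ & $2+12+5=19$\\
$7$ & $7+4+4+2+3=20$ & $15$ & $0$\\\hline
\end{tabular}
\end{center}

\end{document}
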